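\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\U}{\mathrm U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of the product formula\\
in unitary deformation $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
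We give a short proof of Lawson's theorem that unitary deformation
$K$-theory takes a product of finitely generated groups to a smash
product of commutative $ku$-algebras. Over an ultrapower of $\R$, with
no topology present, the formula follows from Schur's lemma. A
compactness argument and the Vietoris--Begle theorem then carry it over
to the topological setting.
\end{abstract}

\section{Introduction}

The finite dimensional unitary representations of a finitely generated
group $G$ can be added, tensored, and deformed. Unitary deformation
$K$-theory, which originates in work of Carlsson~\cite{carlsson}, records
all three operations. It is the commutative ring spectrum $\K G$ obtained
by group completing the space
\begin{equation}\label{eq:space}
  \coprod_{n\ge 0} E\U(n)\times_{\U(n)}\Hom(G,\U(n)).
\end{equation}
The trivial group gives the connective $K$-theory spectrum $ku$, so $\K G$
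is a $ku$-algebra. This paper gives a new proof of the following result of
Lawson~\cite[Theorem~1]{lawson}. All smash products are derived.

\begin{thm}\label{thm:product}
Let $G$ and $H$ be finitely generated groups. Tensor product of
representations defines a map of commutative $ku$-algebra spectra
\[
  \mu\colon \K G\wedge_{ku}\K H\longrightarrow \K(G\times H),
\]
and $\mu$ is a weak equivalence.
\end{thm}

If representations are not allowed to deform, there is little to prove.
The $K$-theory of $G$-representations is then a free module on the
irreducibles, and the irreducibles of $G\times H$ are the tensor products
of those of $G$ and $H$. The difficulty is that in a continuous family an
irreducible representation can break apart.

Lawson handles this by filtering $\K G$ by the dimension of irreducible
summands. He proves a localization sequence by means of quasifibrations,
identifies the filtration quotients using $\mathrm{PU}(n)$-equivariant
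$\Gamma$-spaces, rigidifies the filtered multiplication, and reduces to
ordinary homology by Bott periodicity. The filtration also yields spectral
sequences, which we do not recover. Ramras~\cite{ramras} applied the
formula to products of surfaces, and
Gritschacher~\cite[Remark~3.7]{gritschacher} treats directly the case
where one factor is abelian.

Our proof uses no filtration of $\K G$ and deduces the theorem from the
easy case. Unitary representations make sense over any commutative
$\R$-algebra $A$, and their $K$-theory has a tensor product map $\mu_A$.
The map $\mu$ is the realization of the maps $\mu_A$, as $A$ runs over the
rings of continuous functions on simplices. When $A$ is an ultrapower of
$\R$, Schur's lemma applies as usual and $\mu_A$ is an equivalence. We then
show that the ultrapowers suffice. This last step,
Proposition~\ref{prop:vanish}, concerns functors from algebras to abelian
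groups and involves neither representations nor spectra.

Proposition~\ref{prop:vanish} is modelled on the recognition principle of
Friedlander and Walker~\cite{fw} in semi-topological $K$-theory, and the
dimension shifting in its proof follows their method. See~\cite{hv} for a
real analogue of that principle and~\cite{blanc} for a related descent
theorem. Its topological input, Lemma~\ref{lem:lift}, is a form of
cohomological descent for proper surjections~\cite{deligne}. Testing on
ultrafilters is familiar from condensed mathematics; see
Aoki~\cite[Section~2.2]{aoki}. We prove the versions we need. The
representation theory in Lemmas~\ref{lem:free} and~\ref{lem:irr} is
classical, and over $\C$ both statements appear in~\cite{lawson}. The
contribution here is the reduction of Theorem~\ref{thm:product} to those
two lemmas.

Section~\ref{sec:prelim} collects two lemmas on real algebraic sets, and
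Section~\ref{sec:vanish} proves the vanishing criterion.
Section~\ref{sec:defk} describes $\K G$ in terms of representations over
$\R$-algebras. The product formula is proved in Section~\ref{sec:product}.

\section{Preliminaries on real algebraic sets}\label{sec:prelim}

An \emph{algebra} is a commutative unital $\R$-algebra, with no topology.
A functor on algebras is \emph{finitary} if it commutes with filtered
colimits. If $A=\R[t_1,\dots,t_r]/J$ is finitely generated, then
$\Hom(A,-)$ is finitary by the Hilbert basis theorem. In this case
\[
  X_A=\Hom(A,\R)
\]
is the zero set of $J$ in $\R^r$, and we give it the Euclidean topology.

\begin{defin}
An algebra $A$ is \emph{compact} if it is finitely generated and $X_A$ is
compact.
\end{defin}

Two kinds of large algebras will be used. The first is the algebra $D_p$
of continuous real functions on the simplex $\Delta^p$. These form a
simplicial algebra $D_\bullet$.

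For the second, let $\omega$ be an ultrafilter on a set. The
\emph{ultrapower} of a set $X$ is
\[
  X^\omega=\colim_{S\in\omega}X^S,
\]
the colimit being taken along restriction of functions. The functor
$X\mapsto X^\omega$ preserves surjections and finite disjoint unions.
Working coordinatewise, one sees that $\R^\omega$ is an ordered field in
which positive elements are squares, and that $\R^\omega[i]=\C^\omega$ is
algebraically closed. Writing $\ell^\infty(S)$ for the bounded real
functions on $S$, we put
\[
  \OO_\omega=\colim_{S\in\omega}\ell^\infty(S)\subset\R^\omega .
\]
This subalgebra consists of the elements whose absolute value is bounded
by a real number.

\begin{lem}\label{lem:points}
Each of the algebras $D_p$ and $\OO_\omega$ is the filtered union of its
compact subalgebras. For a compact algebra $A$ there are natural bijections
\[
  \Hom(A,D_p)=\Sing_p X_A,\qquad \Hom(A,\OO_\omega)=(X_A)^\omega .
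\]
\end{lem}

\begin{proof}
Given elements $f_1,\dots,f_r$ of $D_p$ or $\OO_\omega$, choose a real
number $c$ exceeding every $f_j^2$. The same algebra contains
$g_j=\sqrt{c-f_j^2}$. The subalgebra generated by the $f_j$ and $g_j$ is
compact, since its real points form a closed subset of a product of
circles. Thus every finite subset lies in a compact subalgebra, which
proves the first claim.

A homomorphism from $A$ to an algebra of functions on $S$ is a map
$S\to X_A$ whose coordinates belong to that algebra. This gives the first
bijection. Since $X_A$ is bounded, it also gives
$\Hom(A,\ell^\infty(S))=(X_A)^S$. The second bijection follows because
$\Hom(A,-)$ is finitary.
\end{proof}

We need two classical theorems. First, a compact real algebraic set is
homeomorphic to a finite simplicial complex~\cite[Theorem~9.2.1]{bcr}.
The second is the Vietoris--Begle theorem~\cite[Theorem~6.9.15]{spanier}:
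if every fiber of a continuous surjection of compact Hausdorff spaces has
vanishing reduced Alexander cohomology in degrees less than $m$, then the
map induces an isomorphism on Alexander cohomology in degrees less than
$m$. We apply it only to spaces of the homotopy type of a finite
CW complex, for which Alexander and singular cohomology agree naturally.
Write $C_*$ for integral singular chains.

\begin{lem}\label{lem:lift}
Let $f\colon Y\to X$ be a surjective polynomial map of compact real
algebraic sets. Then the complex $C_*(X)/f_*C_*(Y)$ is acyclic.
\end{lem}

\begin{proof}
Let $Y_q=Y\times_X\dots\times_X Y$, with $q+1$ factors. These are compact
real algebraic sets, and they form a simplicial space over $X$. Let $T$ be
its thick realization, in which only the face maps are used for gluing, and
let $g\colon T\to X$ be the projection. The homology of $T$ is that of the
double complex $C_*(Y_\bullet)$ (see~\cite[Chapter~5]{dupont}), and $g_*$
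is induced by
\[
  \Tot C_*(Y_\bullet)\longrightarrow f_*C_*(Y)\subset C_*(X).
\]
The first map is a quasi-isomorphism. Indeed, a singular $p$-simplex of
$Y_q$ is a $(q+1)$-tuple of $p$-simplices of $Y$ with a common image in
$X$. Choose a lift of each $p$-simplex of $X$ that has one. Inserting the
chosen lift at the front of each tuple contracts the augmented complex
$C_p(Y_\bullet)\to f_*C_p(Y)$.

It therefore suffices to show that $g$ is a homology isomorphism. For
$x\in X$, let $T_x$ be the thick realization associated to
$f^{-1}(x)\to\{x\}$. Every simplex of $\{x\}$ lifts, so the previous
paragraph shows that $T_x$ has the homology of a point.

The skeleton $T^{(m)}$ is built by attaching $Y_q\times\Delta^q$ along
$Y_q\times\partial\Delta^q$ for $q\le m$. It is thus compact Hausdorff,
has the homotopy type of a finite CW complex, and has the same homology and
cohomology as $T$ in degrees less than $m$. The fibers of $T^{(m)}\to X$
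are the skeleta $T_x^{(m)}$, to which the same statements apply. Their
reduced cohomology therefore vanishes in degrees less than $m$. By the
Vietoris--Begle theorem, $g^*$ is an isomorphism in those degrees. As $m$
is arbitrary and all the homology groups are finitely generated, $g$ is a
homology isomorphism.
\end{proof}

\section{Proof of the vanishing criterion}\label{sec:vanish}

\begin{defin}
A functor $F$ from algebras to abelian groups is \emph{negligible} if it is
finitary and $F(\OO_\omega)=0$ for every ultrafilter $\omega$ on every set.
\end{defin}

\begin{lem}\label{lem:cover}
Let $F$ be negligible, $A$ a compact algebra, and $a\in F(A)$. There are
finitely many homomorphisms $A\to B_j$ to compact algebras such that $a$
maps to zero in each $F(B_j)$ and $\coprod_j X_{B_j}\to X_A$ is surjective.
\end{lem}

\begin{proof}
Call a subset of $X_A$ \emph{small} if it is the image of $X_B$ for some
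homomorphism $A\to B$ that kills $a$, with $B$ compact. Suppose that
finitely many small sets never cover $X_A$. Then there is an ultrafilter
$\omega$ on the set $X_A$ containing the complement of every small set.

The identity map of $X_A$ defines an element of $(X_A)^\omega$, which by
Lemma~\ref{lem:points} is a homomorphism $\varphi\colon A\to\OO_\omega$.
The zero group $F(\OO_\omega)$ is the filtered colimit of the groups $F(B)$
over compact subalgebras $B\subset\OO_\omega$ containing $\varphi(A)$.
Hence $\varphi\colon A\to B$ kills $a$ for one such $B$.

The inclusion $B\to\OO_\omega$ is an element of $(X_B)^\omega$ lying over
the class of the identity in $(X_A)^\omega$. It is therefore represented by
a section of $X_B\to X_A$ over some set $S\in\omega$. The image of $X_B$ is
then a small set containing $S$, so both it and its complement belong to
$\omega$. This is a contradiction.
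\end{proof}

\begin{prop}\label{prop:vanish}
If $F$ is negligible, then the chain complex of the simplicial abelian
group $F(D_\bullet)$ is acyclic.
\end{prop}

\begin{proof}
For each compact $A$ and each $a\in F(A)$, choose homomorphisms $A\to B_j$
as in Lemma~\ref{lem:cover}. Define a finitary functor on algebras $L$ by
\[
  P_a(L)=\coker\Big(\bigoplus_j\Z[\Hom(B_j,L)]\longrightarrow
  \Z[\Hom(A,L)]\Big).
\]
The rule $\varphi\mapsto\varphi_*a$ gives a natural transformation
$P_a\to F$.

Let $f\colon Y\to X_A$ be the surjection from $Y=\coprod_jX_{B_j}$, which
is the set of real points of the compact algebra $\prod_jB_j$. Since
$\coprod_j(X_{B_j})^\omega\to(X_A)^\omega$ is surjective,
Lemma~\ref{lem:points} shows that $P_a(\OO_\omega)=0$. The same lemma and
the connectedness of simplices give
\[
  P_a(D_\bullet)=C_*(X_A)/f_*C_*(Y),
\]
which is acyclic by Lemma~\ref{lem:lift}.

Let $P$ be the direct sum of the $P_a$, where $A$ runs over representatives
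of the isomorphism classes of compact algebras and $a$ runs over $F(A)$.
Then $P$ is negligible and $P(D_\bullet)$ is acyclic. The kernel $F'$ of
$P\to F$ is also negligible, because filtered colimits are exact. Every
element of $F(D_p)$ comes from a compact subalgebra of $D_p$, so the
sequence
\[
  0\to F'(D_\bullet)\to P(D_\bullet)\to F(D_\bullet)\to 0
\]
is exact. Thus $H_0(F(D_\bullet))=0$, and
$H_n(F(D_\bullet))\cong H_{n-1}(F'(D_\bullet))$ for $n>0$. The result
follows by induction on $n$, for all negligible functors at once.
\end{proof}

\section{Unitary deformation $K$-theory}\label{sec:defk}

We use multiplicative infinite loop space theory in the form given by
Gepner, Groth and Nikolaus~\cite[Theorem~5.1 and Section~8]{ggn}. The group
completion functor $\mathbb K$ from $E_\infty$-spaces to spectra takes
connective values, preserves colimits, and is symmetric monoidal for the
tensor product of $E_\infty$-spaces. In particular, it carries
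bipermutative groupoids functorially to commutative ring spectra.

Here and below, colimits of spaces and spectra are homotopy colimits.
Finite coproducts of $E_\infty$-spaces are products, and pushouts of
commutative ring spectra are relative smash products. Filtered colimits and
geometric realizations of either kind of object are computed on the
underlying spaces or spectra; see~\cite[Sections~3.2.3 and~3.2.4]{lurie}.

For an algebra $A$, let $\U(n;A)$ be the group of $n\times n$ matrices $u$
over $A\otimes_\R\C$ with $u^*u=1$.

\begin{defin}
Let $\Rep(G;A)$ be the groupoid whose objects are the homomorphisms
$\rho\colon G\to\U(n;A)$ for $n\ge0$, and whose morphisms $\rho\to\rho'$
are the matrices $u\in\U(n;A)$ with $u\rho u^{-1}=\rho'$. Block sum and
Kronecker product make it bipermutative, the structure isomorphisms being
permutation matrices. Define the commutative ring spectrum
\[
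  k(G;A)=\mathbb K\Rep(G;A).
\]
It is covariant in $A$ and contravariant in $G$.
\end{defin}

We have $\U(n;D_p)=\Sing_p\U(n)$ and
$\Hom(G,\U(n;D_p))=\Sing_p\Hom(G,\U(n))$. Thus $\Rep(G;D_\bullet)$ is the
singular complex of the topological groupoid of unitary representations,
with its direct sum and tensor product. Its realization is the
space~\eqref{eq:space}. Since $\mathbb K$ commutes with realization,
\begin{equation}\label{eq:real}
  \K G\simeq|k(G;D_\bullet)|,\qquad ku\simeq|k(1;D_\bullet)|
\end{equation}
as commutative ring spectra, naturally in $G$.

\begin{rmk}
Formula~\eqref{eq:real} is the third of the equivalent definitions of
$\K G$ listed in~\cite[Section~4]{lawson}. That paper goes on to work with
representations on subspaces of $\C^\infty$, multiplied by tensor product
followed by a linear isometry into $\C^\infty$. Forgetting the embedding in
$\C^\infty$ respects sums and tensor products, and the spaces of embeddings
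are contractible, so this is another model of the same ring spectrum.
\end{rmk}

Pulling back along the projections of $G\times H$ gives a commutative
square of commutative ring spectra. Hence there is a map of commutative
$k(1;A)$-algebras, natural in $A$,
\[
  \mu_A\colon k(G;A)\wedge_{k(1;A)}k(H;A)\longrightarrow k(G\times H;A).
\]
It sends a pair of representations to their exterior tensor product.
Realization commutes with pushouts, so by~\eqref{eq:real} the realization
of $\mu_{D_\bullet}$ is a map of commutative $ku$-algebras
\[
  \mu\colon\K G\wedge_{ku}\K H\longrightarrow\K(G\times H).
\]
This is the tensor product map of Theorem~\ref{thm:product}.

\begin{lem}\label{lem:finitary}
For a finitely generated group $G$, the functor $k(G;-)$ is finitary, and
the map $k(G;\OO_\omega)\to k(G;\R^\omega)$ is an equivalence for every
ultrafilter $\omega$.
\end{lem}

\begin{proof}
A homomorphism $G\to\U(n;A)$ is determined by the real and imaginary parts
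of the matrix entries of finitely many generators. These are subject to
polynomial equations with real coefficients, so $\Hom(G,\U(n;-))$ is
represented by a finitely generated algebra. The same holds for $\U(n;-)$.
Hence $\Rep(G;-)$ is finitary, and so is $k(G;-)$.

The columns of a matrix in $\U(n;\R^\omega)$ have length one, so the real
and imaginary parts of its entries lie between $-1$ and $1$. Therefore
$\U(n;\OO_\omega)=\U(n;\R^\omega)$, and the two groupoids of
representations coincide.
\end{proof}

\section{Proof of the product formula}\label{sec:product}

Fix an ultrafilter $\omega$ and put $R=\R^\omega$. In the next two lemmas,
a \emph{representation} is a finite dimensional $R[i]$-vector space with a
positive definite Hermitian form and an isometric group action. Positive
elements of $R$ have square roots, so the Gram--Schmidt process provides
orthonormal bases. Thus $\Rep(G;R)$ is equivalent to the groupoid of all
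representations of $G$ and their equivariant isometries.

Taking orthogonal complements shows that every representation is an
orthogonal sum of irreducible ones. Since $R[i]$ is algebraically closed,
the equivariant endomorphisms of an irreducible representation are scalars.
In particular, if $f$ is a nonzero equivariant map between irreducibles,
then $f^*f$ is a positive scalar, and a multiple of $f$ is an isometric
isomorphism. Let $\Irr(G)$ be a set of representatives for the isomorphism
classes of irreducible representations over $R[i]$.

\begin{lem}\label{lem:free}
The $k(1;R)$-module $k(G;R)$ is free on the classes $[V]\in\pi_0k(G;R)$,
for $V\in\Irr(G)$.
\end{lem}

\begin{proof}
Consider the symmetric monoidal functor
\[
  \bigoplus_{V\in\Irr(G)}\Rep(1;R)\longrightarrow\Rep(G;R),\qquad
  (E_V)\longmapsto\bigoplus_V E_V\otimes V,
\]
whose source is the groupoid of families with almost all $E_V$ zero. It is
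essentially surjective by complete reducibility. By Schur's lemma, an
equivariant map $\bigoplus E_V\otimes V\to\bigoplus E'_V\otimes V$ is
uniquely of the form $\bigoplus f_V\otimes1$. It is an isometric
isomorphism exactly when every $f_V$ is. The functor is therefore an
equivalence.

Its source is a coproduct of $E_\infty$-spaces, and on the summand indexed
by $V$ it is multiplication by $V$. Applying $\mathbb K$ shows that the
classes $[V]$ define an equivalence $\bigvee_V k(1;R)\to k(G;R)$.
\end{proof}

\begin{lem}\label{lem:irr}
Exterior tensor product induces a bijection
$\Irr(G)\times\Irr(H)\to\Irr(G\times H)$.
\end{lem}

\begin{proof}
Let $V\in\Irr(G)$ and $W\in\Irr(H)$. A $G$-endomorphism of $V\otimes W$ has
the form $1\otimes f$, and it commutes with $H$ only if $f$ is scalar. So
$V\otimes W$ admits no nontrivial equivariant projection and is
irreducible. Its restrictions to $G$ and $H$ determine $V$ and $W$.

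Conversely, let $Z\in\Irr(G\times H)$, and choose an irreducible
$G$-subrepresentation $V\subset Z$. With the form
$\operatorname{tr}(f^*f')$, the space $\Hom_G(V,Z)$ is a nonzero
representation of $H$. Choose an irreducible subrepresentation $W$ of it.
Evaluation $V\otimes W\to Z$ is a nonzero equivariant map between
irreducibles, so $Z\cong V\otimes W$.
\end{proof}

\begin{cor}\label{cor:field}
The map $\mu_R$ is an equivalence.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:free}, its source is the free $k(1;R)$-module on the
classes $[V]\wedge[W]$, for $V\in\Irr(G)$ and $W\in\Irr(H)$. These are sent
to the classes $[V\otimes W]$, which form a basis of the target by
Lemmas~\ref{lem:free} and~\ref{lem:irr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
The map $\mu$ of commutative $ku$-algebras was constructed in
Section~\ref{sec:defk}. Let $Q(A)$ be the cofiber of $\mu_A$. This is a
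connective spectrum, functorial in $A$, and the cofiber of $\mu$ is
$|Q(D_\bullet)|$.

Apply Lemma~\ref{lem:finitary} to the groups $1$, $G$, $H$ and $G\times H$.
Relative smash products and cofibers commute with filtered colimits, so $Q$
is finitary. Moreover, $Q(\OO_\omega)\simeq Q(\R^\omega)$ for every
$\omega$, and this spectrum is contractible by Corollary~\ref{cor:field}.
Each functor $\pi_qQ$ is therefore negligible.

By Proposition~\ref{prop:vanish}, the first quadrant spectral sequence of
the skeleton filtration,
\[
  E^2_{p,q}=H_p\big(\pi_qQ(D_\bullet)\big)\Longrightarrow
  \pi_{p+q}|Q(D_\bullet)|,
\]
has $E^2=0$. Hence $|Q(D_\bullet)|$ is contractible, and $\mu$ is a weak
equivalence.
\end{proof}

\end{document}
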